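\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{The strong coupling limit of the multi-polaron by counting phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the lower bounds of Anapolitanos and
Landon, which show that the ground state energy of the Fr\"ohlich $N$-polaron
is given by the Pekar-Tomasevich energy at strong coupling. The quantized field
is bounded by the square root of the local phonon density. Once the phonon
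positions are fixed this is a classical field, and Pekar's completion of the
square applies to it. The proof needs no localization or clustering of the
electrons, no path integral, no coherent states and no stability theorem.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

An electron in an ionic crystal polarizes the lattice around it and is
attracted by the polarization it has caused. Fr\"ohlich's model \cite{Fr}
treats the polarization as a quantized field of phonons. For $N$ electrons the
Hamiltonian is
\begin{align}
H^{(N)}_U = T + U V_C + H_f - \sqrt{\alpha}\sum_{i=1}^N \phi(x_i)
\end{align}
on $L^2(\R^{3N})\otimes\F$, where $\F$ is the symmetric Fock space over
$L^2(\R^3)$. The electronic terms are $T=\sum_i p_i^2$, with
$p_i=-i\nabla_{x_i}$, and $V_C=\sum_{i<j}|x_i-x_j|^{-1}$. The field terms are
\begin{align}
H_f=\int_{\R^3}\d k\, a^*(k)a(k),\qquad
\phi(x)=\frac{1}{\sqrt2\,\pi}\int_{\R^3}\frac{\d k}{|k|}
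\left(e^{ikx}a(k)+e^{-ikx}a^*(k)\right).
\end{align}
We take $\alpha>0$ and write $U=\nu\alpha$ with $\nu\geq0$.

As usual, $H_U^{(N)}$ is defined through its quadratic form. We work on the
form core $\D$ of vectors in $H^1(\R^{3N};\F)$ in which the number of phonons
and their momenta are bounded, and all operator inequalities below are meant as
inequalities between forms on $\D$. The ground state energy $E^{(N)}_U(\alpha)$
is the infimum of $\langle\Psi|H^{(N)}_U|\Psi\rangle$ over normalized
$\Psi\in\D$.

Pekar \cite{P} proposed that product states $\psi\otimes\xi$ capture the energy
when $\alpha$ is large. Optimizing over $\xi\in\F$ gives the Pekar-Tomasevich
(PT) functional
\begin{align}
\mathcal P^{(N)}_U[\psi]=\langle\psi|T+UV_C|\psi\rangle-\alpha D(\rho_\psi),
\qquad D(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\d x\,\d y .
\end{align}
Here $\rho_\psi$ is the sum of the $N$ one-particle marginals of $|\psi|^2$, so
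that $\int\rho_\psi=N$. Let $\E^{(N)}_U(\alpha)$ be the infimum of
$\mathcal P^{(N)}_U$ over normalized $\psi\in H^1(\R^{3N})$. The variational
principle and scaling give
\begin{align}
E^{(N)}_U(\alpha)\leq\E^{(N)}_U(\alpha)=\alpha^2\E^{(N)}_\nu(1),
\end{align}
so the validity of Pekar's approximation is a question about lower bounds.

For $N=1$ the question was settled by Donsker and Varadhan \cite{DV} using large
deviations, and then by Lieb and Thomas \cite{LT} with an error
$O(\alpha^{9/5})$. The latter proof localizes the electron, cuts off large
phonon momenta, groups the remaining modes into finitely many blocks, and
replaces the block modes by numbers using coherent states. Miyao and Spohn
\cite{MS} adapted this scheme to the bipolaron. Anapolitanos and Landon
\cite{AL} treated all $N$ by sorting the localized electrons into clusters and
decoupling the clusters with a Feynman-Kac formula. Wellig \cite{W} replaced the
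path integral by an operator estimate and included external fields, and
Anapolitanos and Hott \cite{AH} included Fermi statistics. Both papers retain
the clusters and apply the scheme of \cite{LT} to each of them. For $N=1$, a
much finer analysis also yields the next term of the expansion \cite{BS}.

The purpose of this note is to give a direct proof of the main theorem of
\cite{AL}. We obtain it in the following slightly stronger form, in which
$\nu=2$ is allowed in (i) and the constants do not depend on $\nu$.

\begin{Theorem}\label{main}
For every $\epsilon>0$ there are constants $C_\epsilon$ and $D_\epsilon$ such
that the following hold for all $N\in\mathbb N$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item If $\nu\geq2$ and $\alpha>\epsilon N^4$, then
\begin{align}
E^{(N)}_U(\alpha)\geq\alpha^2\E^{(N)}_\nu(1)-C_\epsilon\,\alpha^{9/5}N^{9/5}.
\end{align}
\item If $\nu\geq0$ and $\alpha>\epsilon$, then
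\begin{align}
E^{(N)}_U(\alpha)\geq\alpha^2\E^{(N)}_\nu(1)-D_\epsilon\,\alpha^{42/23}N^{3}.
\end{align}
\end{enumerate}
\end{Theorem}

Both parts come from a single inequality. We shall show that for all $N$, all
$\alpha>0$, $\nu\geq0$ and all $0<\eta<1$,
\begin{align}\label{eqn:master}
E^{(N)}_U(\alpha)\geq\frac{\alpha^2\E^{(N)}_\nu(1)}{1-\eta}
-7\,\alpha^{3/2}N^{9/4}\eta^{-3/4}-1 .
\end{align}
It also gives the better error $15\,\alpha^{12/7}N^{18/7}$ for $\alpha\geq1$,
and it holds for fermions as well. See the remarks at the end.

\subsection{Outline of Proof}
Let $b$ be the annihilation operator of a single mode. Then
\begin{align}\label{eqn:idea}
b+b^*\leq2\sqrt{b^*b}+1 .
\end{align}
We use a version of this in every small cube of position space. The numbers of
phonons in the different cubes commute, so their square roots form a classical
field $f$. Moreover $\int f^2$ is \emph{exactly} the field energy $H_f$. The
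only error comes from the $1$ in \eqref{eqn:idea}, and it is proportional to the
$L^1$ norm of the coupling function. Coherent states, in contrast, cost one unit
of energy for every mode, which is why \cite{LT} and its extensions must first
confine the electrons. Our estimate does not depend on where the electrons are.

The argument requires a coupling function that is nonnegative, integrable, and
averaged over cubes. In Step 1 we split the field into three independent fields,
one of which has these properties. The other two are small and are removed in
Step 2. Step 3 is the argument just described, Step 4 is a rough bound on the PT
energy, and Step 5 fixes the parameters.

Several ingredients are borrowed, although we prove all of them. The isometry in
Step 1 is a standard device of quantum field theory; see \cite{DG}. Lemma
\ref{lem:LY} is the commutator bound of Lieb and Yamazaki \cite{LY}, used in the
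same way in \cite{LT,AL}. Splittings of the Coulomb kernel into positive
definite parts, as in Steps 1 and 4, appear in the stability proofs of
\cite{GM,FLST}, and phonons are treated in position space in \cite{FLST,W}. We
claim no novelty for the elementary inequality \eqref{eqn:idea}. What appears to
be new is its use in Step 3.

\section{Proof of Theorem 1}

For a real, locally square integrable function $u$ on $\R^3$ put
\begin{align}
\phi_u(x)=\int\d k\,u(k)\left(e^{ikx}a(k)+e^{-ikx}a^*(k)\right),\qquad
h(u)=H_f-\sum_{i=1}^N\phi_u(x_i).
\end{align}
Thus $H^{(N)}_U=T+UV_C+h(v)$ with $v(k)=\sqrt\alpha/(\sqrt2\,\pi|k|)$. Our
Fourier transform is $\hat g(k)=(2\pi)^{-3/2}\int e^{-iky}g(y)\,\d y$.

\medskip
{\bf Step 1} (Splitting the phonon field). Lower bounds may be added when the
\emph{squares} of the coupling functions add up.

\begin{lemma}\label{lem:split}
Let $u_1,u_2,u_3$ be real functions with $u_1^2+u_2^2+u_3^2=v^2$, and let
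$A_1,A_2,A_3$ be real linear combinations of $T$ and $V_C$. If
$A_j+h(u_j)\geq e_j$ for $j=1,2,3$, then
\begin{align}
A_1+A_2+A_3+h(v)\geq e_1+e_2+e_3 .
\end{align}
\end{lemma}

\begin{proof}
Let $\theta_j=u_j/v$, so that $\sum_j\theta_j^2=1$. The Fock space over
$L^2(\R^3\times\{1,2,3\})$ is $\F\otimes\F\otimes\F$. Define an isometry
$\Gamma$ from $\F$ into this space by
\begin{align}
(\Gamma\xi)_n(k_1,j_1;\dots;k_n,j_n)
=\theta_{j_1}(k_1)\cdots\theta_{j_n}(k_n)\,\xi_n(k_1,\dots,k_n).
\end{align}
The annihilation operators of the three factors satisfy
$a_j(k)\Gamma=\theta_j(k)\Gamma a(k)$. Hence, for $\Psi\in\D$,
\begin{align}
\sum_j\norm{a_j(k)\Gamma\Psi}^2=\norm{a(k)\Psi}^2,\qquad
\sum_ju_j(k)a_j(k)\Gamma\Psi=v(k)\Gamma a(k)\Psi .
\end{align}
Since $\Gamma$ does not act on the electrons, it follows that
\begin{align}
\langle\Psi|A_1+A_2+A_3+h(v)|\Psi\rangle
=\sum_j\langle\Gamma\Psi|A_j+h_j(u_j)|\Gamma\Psi\rangle ,
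\end{align}
where $h_j$ is $h$ acting on the $j$-th copy of $\F$. Expanding $\Gamma\Psi$ in
an orthonormal basis of the other two copies shows that the $j$-th term is at
least $e_j\norm{\Psi}^2$.
\end{proof}

Fix $m,\ell>0$. Let $Q_z$ be the cube with center $z$ and side $\ell$, and let
\begin{align}
w(k)=\frac{\sqrt\alpha}{\sqrt2\,\pi\sqrt{k^2+m^2}},\qquad
s(k)=\ell^{-3}\int_{Q_0}e^{-iky}\,\d y .
\end{align}
Then $0<w\leq v$, and $s$ is real with $|s|\leq1$. We shall apply Lemma
\ref{lem:split} to
\begin{align}
u_1=\sqrt{v^2-w^2},\qquad u_2=w\sqrt{1-s^2},\qquad u_3=ws .
\end{align}

\medskip
{\bf Step 2} (The infrared and ultraviolet fields). For the infrared part $u_1$
we complete the square in $a(k)$, which gives
\begin{align}\label{eqn:IR}
h(u_1)\geq-N^2\int u_1^2\,\d k
=-N^2\,\frac{2\alpha}{\pi}\int_0^\infty\frac{m^2\,\d r}{r^2+m^2}=-\alpha N^2m .
\end{align}
The ultraviolet part $u_2$ is controlled by the kinetic energy.

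\begin{lemma}[Lieb-Yamazaki]\label{lem:LY}
If $\kappa=\int u(k)^2|k|^{-2}\,\d k<\infty$, then $4\kappa NT+h(u)\geq-1$.
\end{lemma}

\begin{proof}
Let $\Psi\in\D$ be normalized. Its phonon momenta are bounded, so we may assume
that $u$ has compact support. The vector operator
$Z_i=\int\d k\,k|k|^{-2}u(k)e^{ikx_i}a(k)$ satisfies
\begin{align}
p_i\cdot Z_i-Z_i\cdot p_i=\int\d k\,u(k)e^{ikx_i}a(k),
\end{align}
and both $\norm{Z_i\Psi}$ and $\norm{Z_i^*\Psi}$ are at most
$\sqrt\kappa\,\|(H_f+1)^{1/2}\Psi\|$. Therefore
\begin{align}
\sum_i\langle\Psi|\phi_u(x_i)|\Psi\rangle
&\leq2\sum_i\norm{p_i\Psi}\big(\norm{Z_i\Psi}+\norm{Z_i^*\Psi}\big)\nonumber\\
&\leq4\sqrt{\kappa N}\,\|T^{1/2}\Psi\|\,\|(H_f+1)^{1/2}\Psi\|
\leq\langle\Psi|4\kappa NT+H_f+1|\Psi\rangle .
\end{align}
This is the claim.
\end{proof}

From $1-\cos t\leq t^2/2$ we get
\begin{align}
1-s(k)^2=\ell^{-6}\iint_{Q_0\times Q_0}\big(1-\cos k(y-y')\big)\,\d y\,\d y'
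\leq\frac{\ell^2k^2}{12}.
\end{align}
As $w\leq v$, the constant $\kappa$ belonging to $u_2$ obeys
\begin{align}
\kappa\leq\frac{2\alpha}{\pi}\int_0^\infty
\min\Big\{1,\frac{\ell^2r^2}{12}\Big\}\frac{\d r}{r^2}
=\frac{2\alpha\ell}{\sqrt3\,\pi}\leq\frac{\alpha\ell}{2}.
\end{align}
Lemma \ref{lem:LY} thus gives
\begin{align}\label{eqn:UV}
2\alpha N\ell\,T+h(u_2)\geq-1 .
\end{align}

\medskip
{\bf Step 3} (Counting phonons). The remaining field produces the PT energy.

\begin{proposition}\label{prop:count}
For $0<\eta<1$,
\begin{align}\label{eqn:count}
(1-\eta)T+UV_C+h(u_3)\geq\frac{\alpha^2\E^{(N)}_\nu(1)}{1-\eta}
-\frac{2\sqrt{\pi\alpha}\,N}{m\,\ell^{3/2}} .
\end{align}
\end{proposition}

\begin{proof}
We pass to position space for the phonons, so that the $n$-phonon component of a
vector is a function of $Y=(y_1,\dots,y_n)$. Let $n_z$ be multiplication by
$\#\{j:y_j\in Q_z\}$, and let $b_z$ be the annihilation operator of the
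indicator function of $Q_z$:
\begin{align}
(b_z\xi)_{n-1}(y_1,\dots,y_{n-1})=\sqrt n\int_{Q_z}\xi_n(y_1,\dots,y_n)\,\d y_n .
\end{align}
Then $b_z$ lowers $n_z$ by one, and the Schwarz inequality gives
$\norm{b_z\xi}^2\leq\ell^3\langle\xi|n_z|\xi\rangle$. Let $\xi\in\F$ have
bounded phonon number, and let $\xi^{(r)}$ be its projection onto the eigenspace
$n_z=r$. We find
\begin{align}\label{eqn:key}
\langle\xi|b_z+b_z^*|\xi\rangle
&\leq2\ell^{3/2}\sum_{r\geq1}\sqrt r\,\|\xi^{(r-1)}\|\,\|\xi^{(r)}\|\nonumber\\
&\leq\ell^{3/2}\sum_{r\geq0}\big(\sqrt{r+1}+\sqrt r\big)\|\xi^{(r)}\|^2
\leq\ell^{3/2}\langle\xi|2\sqrt{n_z}+1|\xi\rangle .
\end{align}

The formula
$(k^2+m^2)^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t(k^2+m^2)}\,\d t$ exhibits $w$
as a positive superposition of Gaussians. Hence $w=\hat W$ for a function $W$
with
\begin{align}\label{eqn:W}
W\geq0,\qquad\int W=(2\pi)^{3/2}w(0)=\frac{2\sqrt{\pi\alpha}}{m}.
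\end{align}
By the convolution theorem, $e^{-ikx}u_3(k)$ is the Fourier transform of
$y\mapsto\ell^{-3}\int W(z-x)\mathbf 1_{Q_z}(y)\,\d z$. Consequently
\begin{align}\label{eqn:phi3}
\phi_{u_3}(x)=\ell^{-3}\int W(z-x)\,(b_z+b_z^*)\,\d z .
\end{align}

For each phonon configuration $Y$ define the classical field
\begin{align}
f_Y(z)=\ell^{-3/2}\sqrt{\#\{j:y_j\in Q_z\}} .
\end{align}
A given phonon lies in $Q_z$ for a set of $z$ of volume $\ell^3$. Thus
$\int f_Y^2=n$, which says that $H_f$ is multiplication by $\int f_Y^2$. Since
$W\geq0$, we may insert \eqref{eqn:key} into \eqref{eqn:phi3} at each value of
$x=x_i$. With \eqref{eqn:W} this yields
\begin{align}\label{eqn:M}
h(u_3)\geq M-\frac{2\sqrt{\pi\alpha}\,N}{m\,\ell^{3/2}},\qquad
M(X,Y)=\int\Big(f_Y(z)^2-2f_Y(z)\sum_{i=1}^NW(z-x_i)\Big)\d z ,
\end{align}
where $X=(x_1,\dots,x_N)$.

The operator $M$ acts by multiplication, so we can fix $Y$. For normalized
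$\psi\in H^1(\R^{3N})$, completing the square in $f_Y$ and using $w\leq v$ gives
\begin{align}
\langle\psi|M(\cdot,Y)|\psi\rangle
&=\int\big(f_Y^2-2f_Y\,(W*\rho_\psi)\big)\geq-\norm{W*\rho_\psi}_2^2\nonumber\\
&=-(2\pi)^3\int w^2|\hat\rho_\psi|^2
\geq-(2\pi)^3\int v^2|\hat\rho_\psi|^2=-\alpha D(\rho_\psi).
\end{align}
With the normalized function $\tilde\psi(X)=(1-\eta)^{3N/2}\psi((1-\eta)X)$ we
obtain
\begin{align}\label{eqn:fiber}
\langle\psi|(1-\eta)T+UV_C+M(\cdot,Y)|\psi\rangle
\geq\frac{\mathcal P^{(N)}_U[\tilde\psi]}{1-\eta}
\geq\frac{\alpha^2\E^{(N)}_\nu(1)}{1-\eta}.
\end{align}
Given $\Psi\in\D$, apply \eqref{eqn:fiber} to the normalized multiple of
$\Psi_n(\cdot,Y)$ whenever this function is nonzero. Multiply by
$\|\Psi_n(\cdot,Y)\|^2$, integrate over $Y$ and sum over $n$. Together with
\eqref{eqn:M}, this proves \eqref{eqn:count}.
\end{proof}

\medskip
{\bf Step 4} (Size of the PT energy). To remove the factor $(1-\eta)^{-1}$ we
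need to know that the PT energy is not too negative. For $\nu>2$ a bound linear
in $N$ is proved in \cite{FLST}, but the following is enough.

\begin{lemma}\label{lem:size}
We have $\E^{(N)}_\nu(1)\geq-2N^3$ for $\nu\geq0$, and
$\E^{(N)}_\nu(1)\geq-2N^2$ for $\nu\geq2$.
\end{lemma}

\begin{proof}
Write $|x|^{-1}=S(x)+L(x)$ with $S(x)=e^{-2N|x|}/|x|$, and let
$\langle\cdot\rangle$ denote the expectation in a normalized
$\psi\in H^1(\R^{3N})$. Since $te^{-t}\leq1/2$, we have $S(x)\leq1/(4N|x|^2)$.
Hardy's inequality $p_i^2\geq1/(4|x_i-y|^2)$ then gives
$S*\rho_\psi\leq\langle T\rangle/N$ everywhere, and so
\begin{align}
\int\rho_\psi\,(S*\rho_\psi)\leq\langle T\rangle .
\end{align}
Next, $L(x)=\int e^{ikx}\sigma(k)\,\d k$ with
$\sigma(k)=(2\pi^2)^{-1}\big(k^{-2}-(k^2+4N^2)^{-1}\big)\geq0$. By the Schwarz
inequality,
\begin{align}
\int\rho_\psi\,(L*\rho_\psi)
=\int\sigma(k)\Big|\Big\langle\sum_ie^{ikx_i}\Big\rangle\Big|^2\d k
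\leq\Big\langle\sum_{i,j}L(x_i-x_j)\Big\rangle .
\end{align}
Because $L(x)\leq\min\{2N,|x|^{-1}\}$, the right side is at most $2N^3$, and
also at most $2N^2+2\langle V_C\rangle$. Hence
$D(\rho_\psi)\leq\langle T\rangle+\min\{2N^3,\,2N^2+2\langle V_C\rangle\}$,
which gives both claims.
\end{proof}

\medskip
{\bf Step 5} (Choice of parameters). Given $0<\eta<1$, take
$\ell=\eta/(2\alpha N)$, so that the coefficient of $T$ in \eqref{eqn:UV} is
$\eta$. Adding \eqref{eqn:IR}, \eqref{eqn:UV} and \eqref{eqn:count} by means of
Lemma \ref{lem:split}, we get
\begin{align}
E^{(N)}_U(\alpha)\geq\frac{\alpha^2\E^{(N)}_\nu(1)}{1-\eta}-\alpha N^2m
-\frac{2\sqrt{\pi\alpha}\,N}{m}\Big(\frac{2\alpha N}{\eta}\Big)^{3/2}-1 .
\end{align}
Choose $m$ so that the two terms containing it are equal. Their sum is then
$2^{9/4}\pi^{1/4}\alpha^{3/2}N^{9/4}\eta^{-3/4}$. As $2^{9/4}\pi^{1/4}<7$, this
proves \eqref{eqn:master}.

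Let $\gamma=2$ if $\nu\geq2$ and $\gamma=3$ otherwise. For $\eta\leq1/2$,
\eqref{eqn:master} and Lemma \ref{lem:size} give
\begin{align}\label{eqn:final}
\alpha^2\E^{(N)}_\nu(1)-E^{(N)}_U(\alpha)
\leq4\eta\,\alpha^2N^\gamma+7\,\alpha^{3/2}N^{9/4}\eta^{-3/4}+1 .
\end{align}
In both parts of the theorem $\alpha>\epsilon$, so we may take
$\eta=\frac12(\epsilon/(\alpha N))^{1/5}$. The right side of \eqref{eqn:final}
is then at most
\begin{align}\label{eqn:three}
2\epsilon^{1/5}\alpha^{9/5}N^{\gamma-1/5}
+12\,\epsilon^{-3/20}\alpha^{33/20}N^{12/5}+1 .
\end{align}
In case (i) we have $\gamma=2$ and
\begin{align}
\alpha^{33/20}N^{12/5}=\alpha^{9/5}N^{9/5}\,(N^4/\alpha)^{3/20}
\leq\epsilon^{-3/20}\alpha^{9/5}N^{9/5},
\end{align}
while $1\leq\epsilon^{-9/5}\alpha^{9/5}N^{9/5}$. So \eqref{eqn:three} is at most
$C_\epsilon\alpha^{9/5}N^{9/5}$. In case (ii), every exponent of $\alpha$ in
\eqref{eqn:three} is less than $42/23$ and every exponent of $N$ is less than
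$3$. Since $\alpha>\epsilon$ and $N\geq1$, \eqref{eqn:three} is at most
$D_\epsilon\alpha^{42/23}N^3$. Theorem \ref{main} is proved. \qed

\begin{remark}
For $\alpha\geq1$, the choice $\eta=\frac12(\alpha^2N^3)^{-1/7}$ bounds the
right side of \eqref{eqn:final} by $15\,\alpha^{12/7}N^{18/7}$. If $\nu\geq2$
and $\alpha^2\geq N$, the choice $\eta=\frac12(N/\alpha^2)^{1/7}$ bounds it by
$15\,\alpha^{12/7}N^{15/7}$. We do not obtain an error linear in $N$, which
\cite{AL} poses as a goal for $\nu>2$.
\end{remark}

\begin{remark}
No step of the proof changes the permutation symmetry of the electrons. In
particular, $\Psi_n(\cdot,Y)$ is antisymmetric if $\Psi$ is. All the bounds
therefore remain true when both $E^{(N)}_U$ and $\E^{(N)}_\nu$ are defined with
antisymmetric wave functions. For $\nu\geq0$ and no external fields this
recovers the result of \cite{AH}, where the error is of order
$\alpha^{42/23}N^{82/30}$.
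\end{remark}

\end{document}
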